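\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tvol}{\widetilde{\mathrm{vol}}_n}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\begin{document}
\title{Limits of K\"ahler Manifolds without Gauduchon Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
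Let $\pi:\cX\to\Delta$ be a smooth family of compact complex manifolds whose
fibers over the punctured disc are K\"ahler, and suppose that $\pi$ is K\"ahler
at some point $t_0\ne0$. A theorem of M.-L.~Li says that the central fiber
carries a closed positive $(1,1)$-current of positive volume. We give a short
proof in which the passage to the central fiber rests on the compactness
theorem for plurisubharmonic functions and the maximum principle. It needs no
Gauduchon metrics, no elliptic theory with parameters and no mass estimate. The
same argument shows that smooth limits of projective, or Moishezon, manifolds
are Moishezon.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi:\cX\to\Delta$ be a \emph{smooth family} over the unit disc, that is, a
proper holomorphic submersion. Its fibers $X_t=\pi^{-1}(t)$ have dimension $n$,
and we take them to be connected, since the components of $\cX$ can be treated
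one at a time. Put $\Delta^*=\Delta\setminus\{0\}$. Hironaka \cite{Hi62} showed
that $X_0$ can fail to be K\"ahler although all the other fibers are K\"ahler.
One expects this failure to disappear after a modification.

\begin{conj}\label{conj}
If the fibers over $\Delta^*$ are K\"ahler, then $X_0$ lies in Fujiki's class
$\mathcal C$, that is, it is bimeromorphic to a compact K\"ahler manifold.
\end{conj}

The first purpose of this note is to give a simpler proof of the following
theorem of Li \cite[Theorem 1.2]{Li24}. The volume $\tvol$ is recalled in
Section~\ref{sec:prelim}, and the hypothesis at $t_0$ in
Definition~\ref{def:kahler}.

\begin{theo}[cf. Theorem~\ref{thm:limit}]\label{thm:A}
Suppose that $X_t$ is K\"ahler for all $t\in\Delta^*$ and that $\pi$ is
K\"ahler at a point $t_0\in\Delta^*$. Then $X_0$ carries a closed positive
$(1,1)$-current $T$ with $\tvol(\{T\})>0$.
\end{theo}

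Li combines this with a criterion of Boucksom--Guedj--Lu \cite{BGL} to obtain
Conjecture~\ref{conj} for such families when $X_0$ has finite upper volume.

Limits of projective and Moishezon manifolds were studied by Popovici
\cite{Po13}, Barlet \cite{Ba15} and Rao--Tsai \cite{RT21} under additional
conditions on $X_0$; see also \cite{Po19,Ko22}. The second theorem of
\cite{Li24} states, with no such condition, that $X_0$ is Moishezon if the
other fibers are projective. We reprove it in the stronger form due to Rao
\cite{Rao}.

\begin{theo}[cf. Theorem~\ref{thm:proj}]\label{thm:B}
If uncountably many fibers of $\pi$ are Moishezon, then all of them are. In
particular, $X_0$ is Moishezon if the fibers over $\Delta^*$ are projective.
\end{theo}

The two theorems share one difficulty. There is a class
$\alpha\in H^2(\cX,\RR)$ that is positive on most fibers, but its natural
$(1,1)$-representatives have a pole at $t=0$. In \cite{Li24} these are
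integrated against a smooth family of Gauduchon metrics, constructed by
elliptic perturbation theory, and the resulting mass is bounded by a
Taylor--Fourier estimate. The same estimate is used in \cite{Rao},
\cite[Proposition 3.3]{Li26} and \cite[Lemma 1.3]{LS26}.

The work closest to ours is \cite[Proposition 3.4]{Li26}, where Li removes the
pole altogether when the fibers over $\Delta^*$ are K\"ahler. He applies the
estimate to every Gauduchon metric of $X_0$ and uses Bott--Chern--Aeppli duality
to make the leading coefficient of the pole a closed one-form. He then extends
that form to $\cX$ and lowers the order of the pole by computing a connecting
homomorphism on a quotient of the Dolbeault complex.

Our strategy is as follows. We also lower the order of the pole by extending a
closed one-form, and both this scheme and the resulting
Proposition~\ref{prop:extend}, in the K\"ahler case, should be credited to
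\cite{Li26}. The idea that a pole forces a change of sign already underlies the
estimate of Rao and Li. What is new is that one elementary statement,
Lemma~\ref{lem:limit}, replaces the Gauduchon metrics, the Fourier estimate and
the duality theorem. It says that normalized potentials on nearby fibers
subconverge to a potential on $X_0$. If the pole has order $\ell\ge1$, we apply
it on two rays, where $t^\ell>0$ and $t^\ell<0$. The leading term and its
negative are then both pseudo-effective, so the leading term is
$\partial\dbar$-exact by the maximum principle. After a correction, the order
drops simply by dividing by $t$ in the sense of currents. Once the pole is gone,
the same lemma applied to Yau's metrics gives Theorem~\ref{thm:A}, and the
semicontinuity of $h^0$ gives Theorem~\ref{thm:B}.

Like the original proof, our proof of Theorem~\ref{thm:A} quotes Grauert's
coherence theorem and, on the K\"ahler fibers only, the theorems of
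Demailly--P\u{a}un and Yau. The last two are not needed for
Theorem~\ref{thm:B}. No result of \cite{Li24,Li26,LS26,Rao} is assumed.

\section{Preliminaries on cohomology and volumes}\label{sec:prelim}

\subsection{Cohomology}
We regard the coordinate $t$ of $\Delta$ also as a function on $\cX$. The
pull-back of a form $\eta$ to $X_s$ is written $\eta|_{X_s}$, and that of a
class $\alpha$ is written $\alpha_s$. By Ehresmann's theorem, $\cX$ is
diffeomorphic over $\Delta$ to $X_0\times\Delta$. Hence there is a smooth
retraction $\rho:\cX\to X_0$, and restriction identifies the real or integral
cohomology of $\cX$ with that of any fiber, and with that of $\pi^{-1}(D)$ for
any disc $D\subset\Delta$.

Dolbeault cohomology can be computed with currents. Thus a smooth form that is
$\dbar$ of a current is also $\dbar$ of a smooth form.

\begin{theo}[{Grauert; see \cite[Chapter 10]{GR}}]\label{thm:grauert}
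For a smooth family over a domain $B\subset\CC$, the sheaves $R^q\pi_*\cO$ are
coherent. If $\cL$ is a line bundle on the total space, the sets
$\{s\in B:h^0(X_s,\cL|_{X_s})\ge k\}$ are closed analytic subsets of $B$.
\end{theo}

\subsection{Positive currents and volumes}
A function is \emph{quasi-psh} if locally it differs by a smooth function from
a plurisubharmonic (psh) function not identically $-\infty$. We call a real de
Rham class \emph{pseudo-effective} if it contains a closed positive
$(1,1)$-current. Compact K\"ahler manifolds and Moishezon manifolds satisfy the
$\partial\dbar$-lemma \cite[Section 5]{DGMS}. On a compact manifold satisfying
this lemma, a closed positive $(1,1)$-current in the de Rham class of a smooth
closed real $(1,1)$-form $\theta$ equals $\theta+\ddb\varphi$ for some quasi-psh
function $\varphi$.

The following classical fact is the only compactness theorem we use.

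\begin{theo}[{\cite[Theorem 4.1.9]{Ho}}]\label{thm:compact}
A sequence of psh functions on a ball that is uniformly bounded above either
tends to $-\infty$ locally uniformly or has a subsequence converging in
$L^1_{\mathrm{loc}}$.
\end{theo}

The coefficients of a positive $(1,1)$-current $S$ are measures. Their
absolutely continuous parts define a semipositive form $S_{ac}$ almost
everywhere. For a closed positive current $T$ on a compact $n$-fold $X$,
Boucksom's volume \cite{Bou} is
\[
 \tvol(\{T\})=\sup_S\int_X S_{ac}^n,
\]
where $S$ runs over the positive currents in the Bott--Chern class $\{T\}$.

\begin{theo}[Yau \cite{Yau}]\label{thm:yau}
Let $\kappa$ be a K\"ahler class on a compact $n$-fold $X$, and let $\mu$ be a
smooth positive volume form with $\int_X\mu=\int_X\kappa^n$. Then $\kappa$
contains a K\"ahler form $\omega$ with $\omega^n=\mu$.
\end{theo}

\section{K\"ahler morphisms}

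\begin{defi}\label{def:kahler}
The family $\pi$ is \emph{K\"ahler at $t_0$} if, for some disc $D$ around
$t_0$, there is a smooth closed real $(1,1)$-form on $\pi^{-1}(D)$ that is
positive on every fiber.
\end{defi}

In \cite{Li24} the same condition is phrased in terms of local potentials of
this form. We first spread its class over the disc.

\subsection{The obstruction to type $(1,1)$}
Let $\alpha\in H^2(\cX,\RR)$ be represented by a smooth closed real form
$\Omega$. The Dolbeault class of $\Omega^{0,2}$ is the image of $\alpha$ in
$H^2(\cX,\cO)$. It defines a section $o(\alpha)$ of $\cF=R^2\pi_*\cO$, and we
put
\[
 Z(\alpha)=\{s\in\Delta:\text{the germ }o(\alpha)_s\text{ is nonzero}\}.
\]
If $s\notin Z(\alpha)$, then $\Omega^{0,2}=\dbar u$ over a disc around $s$. Over
that disc, $\alpha$ is represented by the closed real $(1,1)$-form
\begin{equation}\label{eq:rep}
 \Omega-d(u+\bar u).
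\end{equation}
The next lemma is standard; compare \cite{RT21,Ko22}.

\begin{lemm}\label{lem:torsion}
Suppose that $\alpha_s$ is pseudo-effective for uncountably many $s$. Then
$Z(\alpha)$ is closed and discrete in $\Delta$, and each germ $o(\alpha)_s$ is
annihilated by a power of $t-s$.
\end{lemm}

\begin{proof}
If $\alpha_s$ contains a closed $(1,1)$-current, then $\Omega^{0,2}|_{X_s}$ is
$\dbar$-exact. The sequence
$0\to\cO\xrightarrow{t-s}\cO\to\cO_{X_s}\to0$ gives an exact sequence
\[
 \cF_s\xrightarrow{\ t-s\ }\cF_s\longrightarrow H^2(X_s,\cO_{X_s}),
\]
so $o(\alpha)_s\in(t-s)\cF_s$ for such $s$. Since $\cF$ is coherent, its
quotient by the torsion subsheaf is a vector bundle on $\Delta$. The image of
$o(\alpha)$ in this bundle has uncountably many zeros, so it vanishes.
Therefore $o(\alpha)$ is a section of the torsion subsheaf, whose support is
closed and discrete.
\end{proof}

\subsection{The K\"ahler locus of a flat class}

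\begin{theo}[{Demailly--P\u{a}un \cite[Theorem 0.9]{DP04}}]\label{thm:DP}
For a smooth family of compact K\"ahler manifolds over a domain $B\subset\CC$,
there is a countable set $\Sigma\subset B$ with the following property. Along
paths in $B\setminus\Sigma$, the K\"ahler cones are preserved by parallel
transport for the $(1,1)$-projection $\nabla^{1,1}$ of the Gauss--Manin
connection.
\end{theo}

We use this theorem in the same way as \cite{Li24}.

\begin{prop}\label{prop:class}
Under the hypotheses of Theorem~\ref{thm:A}, there is a class
$\alpha\in H^2(\cX,\RR)$ such that $\alpha_s$ is K\"ahler for all but countably
many $s\in\Delta$.
\end{prop}

\begin{proof}
Let $\alpha$ extend the class of the form in Definition~\ref{def:kahler}, so
that $\alpha_s$ is K\"ahler for $s\in D$. By Lemma~\ref{lem:torsion},
$B=\Delta^*\setminus Z(\alpha)$ is a domain with countable complement in
$\Delta$. Over $B$ the flat section $s\mapsto\alpha_s$ has type $(1,1)$ by
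\eqref{eq:rep}, so it is parallel for $\nabla^{1,1}$. Take $\Sigma\subset B$
from Theorem~\ref{thm:DP}. The set $B\setminus\Sigma$ is a disc minus a
countable set, so it meets $D$ and is connected by polygonal paths. Hence
$\alpha_s$ is K\"ahler for every $s\in B\setminus\Sigma$.
\end{proof}

\section{Proof of the main theorem}

\subsection{An auxiliary lemma}
Let $\BB\subset\CC^n$ be the unit ball. A \emph{product chart} is an open set
$U\Subset\cX$ with a biholomorphism
$(z,t):U\to\BB\times\{|t|<\varepsilon\}$ that extends to a coordinate system
near $\overline U$. It identifies all the slices $U\cap X_s$,
$|s|<\varepsilon$, with $\BB$. Finitely many product charts $U_a$ cover $X_0$.

\begin{lemm}\label{lem:limit}
Let $\theta_j$ and $\theta$ be smooth real $(1,1)$-forms on $\cX$ with
$\theta_j\to\theta$ locally uniformly. Let $s_j\to0$, and let $\varphi_j$ be
quasi-psh functions on $X_{s_j}$ such that
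\[
 T_j:=\theta_j|_{X_{s_j}}+\ddb\varphi_j\ge0 .
\]
Then there is a real function $\varphi\in L^1(X_0)$ such that a subsequence of
$(T_j)$ converges weakly, in each chart $U_a$, to
$T:=\theta|_{X_0}+\ddb\varphi$. In particular, $T\ge0$.
\end{lemm}

\begin{proof}
Normalize by $\max\varphi_j=0$, and let $\varphi_j^a$ be the function on $\BB$
that corresponds to $\varphi_j$ in $U_a$. For a constant $C$ independent of
$j$, the functions $\varphi_j^a+C|z|^2$ are psh and at most $C$. By
Theorem~\ref{thm:compact}, we may pass to a subsequence such that, for each
$a$, either
\begin{enumerate}
\item[(i)] $\varphi_j^a\to-\infty$ locally uniformly, or
\item[(ii)] $\varphi_j^a$ converges in $L^1_{\mathrm{loc}}(\BB)$ to a function
$\varphi^a$.
\end{enumerate}
Near a point of $U_a\cap U_b\cap X_0$ we have
$\varphi_j^b=\varphi_j^a\circ g_{s_j}$, where $g_s$ is the change of
coordinates on $X_s$, and $g_{s_j}\to g_0$ smoothly. So (i) for $a$ excludes
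(ii) for $b$. As $X_0$ is connected, the same alternative holds in all the
charts. It is not (i), because points at which $\varphi_j=0$ accumulate at some
point of $X_0$, by properness.

Thus (ii) holds for all $a$. Integrating
$\varphi_j^b=\varphi_j^a\circ g_{s_j}$ against a test function and changing
variables, we get $\varphi^b=\varphi^a\circ g_0$ almost everywhere on overlaps.
The $\varphi^a$ therefore define $\varphi\in L^1(X_0)$, and $T_j\to T$ by the
continuity of $\ddb$ on distributions.
\end{proof}

\subsection{Removing the pole}

\begin{prop}[{cf. \cite[Proposition 3.4]{Li26}}]\label{prop:extend}
Let $\alpha\in H^2(\cX,\RR)$. Suppose that, for all $s$ outside a countable set
$E\subset\Delta$, the fiber $X_s$ satisfies the $\partial\dbar$-lemma and
$\alpha_s$ is pseudo-effective. Then $Z(\alpha)=\varnothing$.
\end{prop}

\begin{proof}
The hypothesis passes to every subdisc, so it suffices to show that
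$0\notin Z(\alpha)$. By Lemma~\ref{lem:torsion}, after shrinking $\Delta$ there
are an integer $\ell\ge0$ and a smooth $(0,1)$-form $v$ on $\cX$ with
\begin{equation}\label{eq:pole}
 \dbar v=t^\ell\,\Omega^{0,2}.
\end{equation}
If $\ell=0$ we are done. We assume $\ell\ge1$ and show that \eqref{eq:pole} can
also be solved with $\ell-1$ in place of $\ell$.

\smallskip
\noindent\textbf{Step 1: two rays.}
Put $\beta=\partial v+\dbar\bar v$, a real $(1,1)$-form on $\cX$. If $s^\ell$
is real, then \eqref{eq:pole} and its conjugate give
\[
 \bigl(s^\ell\Omega-d(v+\bar v)\bigr)\big|_{X_s}
 =\bigl(s^\ell\Omega^{1,1}-\beta\bigr)\big|_{X_s}.
\]
So the right-hand side is a closed real $(1,1)$-form in the class
$s^\ell\alpha_s$. For each choice of sign, take $s_j\to0$ outside $E$ with
$\pm s_j^\ell>0$, and set $\theta_j=\pm(s_j^\ell\Omega^{1,1}-\beta)$. Then
$\theta_j|_{X_{s_j}}$ represents the pseudo-effective class
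$|s_j|^\ell\alpha_{s_j}$, and $\theta_j\to\mp\beta$. The $\partial\dbar$-lemma
on $X_{s_j}$ and Lemma~\ref{lem:limit} yield $\varphi,\psi\in L^1(X_0)$ with
\[
 -\beta|_{X_0}+\ddb\varphi\ge0,\qquad \beta|_{X_0}+\ddb\psi\ge0 .
\]
Adding, we see that $\varphi+\psi$ agrees almost everywhere with a psh function
on $X_0$, which is constant by the maximum principle. The two positive currents
thus have sum zero, so both vanish:
\begin{equation}\label{eq:exact}
 \beta|_{X_0}=\ddb\varphi .
\end{equation}
In local coordinates the Euclidean Laplacian of $\varphi$ is smooth, so
$\varphi$ may be taken smooth.

\smallskip
\noindent\textbf{Step 2: division by $t$.}
Let $w=v|_{X_0}-\frac i2\dbar\varphi$. Since $\ell\ge1$, we have $\dbar w=0$,
and \eqref{eq:exact} gives $d(w+\bar w)=\beta|_{X_0}-\ddb\varphi=0$. The
$(0,1)$-part of a closed one-form is $\dbar$-closed. Hence
\[
 v'=v-\tfrac i2\dbar(\varphi\circ\rho)-\bigl(\rho^*(w+\bar w)\bigr)^{0,1}
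\]
is another smooth solution of \eqref{eq:pole}. It satisfies $v'|_{X_0}=0$, which
means that $d\bar t\wedge v'$ vanishes at every point of $X_0$.

The function $1/t$ is locally integrable on $\cX$. By the Cauchy formula,
$\dbar(1/t)$ is, in a product chart, $d\bar t$ times a measure carried by
$\{t=0\}$. Therefore $\dbar(1/t)\wedge v'=0$, and
\[
 \dbar(v'/t)=t^{\ell-1}\Omega^{0,2}
\]
as currents on $\cX$. The right-hand side is smooth, so it is also $\dbar$ of a
smooth form. This is \eqref{eq:pole} for $\ell-1$.
\end{proof}

\subsection{The limit current}
The following statement contains Theorem~\ref{thm:A}.

\begin{theo}\label{thm:limit}
Under the hypotheses of Theorem~\ref{thm:A}, let $\alpha$ be the class given by
Proposition~\ref{prop:class}. Then $\alpha_0$ contains a closed positive
$(1,1)$-current $T$ with
\[
 \tvol(\{T\})\ge\int_{X_0}T_{ac}^n\ge\int_{X_0}\alpha_0^n>0 .
\]
\end{theo}

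\begin{proof}
By Proposition~\ref{prop:extend} and \eqref{eq:rep}, after shrinking $\Delta$
the class $\alpha$ is represented by a smooth closed real $(1,1)$-form $\theta$
on $\cX$. The number $V=\int_{X_s}\alpha_s^n$ does not depend on $s$, and it is
positive because some $\alpha_s$ is K\"ahler. Fix any Hermitian form $h$ on
$\cX$, and put $c(s)=V/\int_{X_s}h^n$, a positive continuous function of $s$.

Choose $s_j\to0$ with $\alpha_{s_j}$ K\"ahler. As in \cite{Li24}, we prescribe
the volume forms. Theorem~\ref{thm:yau} gives K\"ahler forms
\[
 \omega_j=\theta|_{X_{s_j}}+\ddb\varphi_j,\qquad
 \omega_j^n=c(s_j)\,h^n|_{X_{s_j}} .
\]
By Lemma~\ref{lem:limit}, a subsequence converges in product charts to a closed
positive current $T=\theta|_{X_0}+\ddb\varphi$ in the class $\alpha_0$.

It remains to prove that
\begin{equation}\label{eq:ac}
 T_{ac}^n\ge c(0)\,h^n|_{X_0}\qquad\text{almost everywhere},
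\end{equation}
since the right-hand side has integral $V$. This is a case of
\cite[Proposition 2.1]{Bou}. We check it directly with the linearization used
by Gaveau \cite{Ga77}: for a semipositive Hermitian matrix $G$, the
arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
 n(\det G)^{1/n}=\inf\{\tr(AG):A=A^*>0,\ \det A=1\}.
\end{equation}
In a product chart, let $G_j$, $G$ and $H_s$ be the coefficient matrices of
$\omega_j$, $T$ and $h|_{X_s}$, and put $f_s=(c(s)\det H_s)^{1/n}$. For each
constant matrix $A$ as in \eqref{eq:amgm} we have $\tr(AG_j)\ge nf_{s_j}$. In
the limit, $\tr(AG)\ge nf_0$ as measures, and hence $\tr(AG_{ac})\ge nf_0$
almost everywhere. Letting $A$ run through a countable dense set and using
\eqref{eq:amgm} again, we get $\det G_{ac}\ge f_0^n$ almost everywhere. This is
\eqref{eq:ac}.
\end{proof}

\section{The projective case}

A line bundle $L$ on a compact $n$-fold $X$ is \emph{big} if
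$h^0(X,L^m)\ge cm^n$ for some $c>0$ and all large $m$. The manifold $X$ is
Moishezon if and only if it carries a big line bundle
\cite[Section 2.2]{MM}. In that case the bigness of $L$ depends only on
$c_1(L)$: this holds on projective manifolds \cite[Section 2.2.A]{La}, and
pulling back to a projective modification does not change $h^0(X,L^m)$.

Theorem~\ref{thm:B} now follows from Proposition~\ref{prop:extend} by familiar
countability and semicontinuity arguments; compare \cite{RT21,Ko22} and
\cite[Corollary 3.5]{Li26}.

\begin{theo}\label{thm:proj}
If uncountably many fibers of $\pi$ are Moishezon, then $\cX$ carries a line
bundle that is big on every fiber. In particular, every fiber is Moishezon.
\end{theo}

\begin{proof}
The group $H^2(\cX,\ZZ)$ is countable. So it contains a class $\alpha$ such
that, for all $s$ in an uncountable set $S$, the class $\alpha_s$ is the first
Chern class of a big line bundle on $X_s$. The class of a big line bundle $L$
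is pseudo-effective, since it contains $\frac1m[\operatorname{div}\sigma]$ for
any nonzero section $\sigma$ of $L^m$. By Lemma~\ref{lem:torsion},
$B=\Delta\setminus Z(\alpha)$ is a domain with countable complement in $\Delta$.

Since $B$ is Stein, the Leray spectral sequence gives
$H^2(\pi^{-1}(B),\cO)=\Gamma(B,\cF)$, and the image of $\alpha$ in this group is
zero. By the exponential sequence, $\alpha|_{\pi^{-1}(B)}=c_1(\cL)$ for a line
bundle $\cL$ on $\pi^{-1}(B)$. It is big on $X_s$ for $s\in S\cap B$. The sets
\[
 B_k=\bigcap_{m\ge k}\bigl\{s\in B:h^0(X_s,\cL^m|_{X_s})\ge m^n/k\bigr\},
 \qquad k\ge1,
\]
therefore cover $S\cap B$, and one of them is uncountable. By
Theorem~\ref{thm:grauert}, that one is all of $B$. Thus $\cL$ is big on every
fiber over $B$.

For every $s\in B$, the fiber $X_s$ is then Moishezon, so it satisfies the
$\partial\dbar$-lemma, and $\alpha_s$ is pseudo-effective.
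Proposition~\ref{prop:extend} gives $Z(\alpha)=\varnothing$. Hence $B=\Delta$,
and $\cL$ is the required line bundle.
\end{proof}

\end{document}
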